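\documentclass{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\fdp}{\mathrm{FDP}}
\newcommand{\fdr}{\mathrm{FDR}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Vhat}{\widehat{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{The Price of Tuning in Ordered Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive SeqStep \citep{LF16} controls the false discovery rate (FDR) when its thresholds $s$ and $\lambda$ are fixed in advance, and a poor choice can cost all of its power. We show that $\lambda$ and an entire non-increasing sequence of thresholds can be chosen to maximize the number of rejections on the observed p-values, without masking or splitting, while the FDR is controlled in finite samples. We also determine the price. With $r\le n/4$ rejections among $n$ hypotheses, the usual estimate of the false discovery proportion must be multiplied by
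\[
\Big(1+\Theta\big(\sqrt{L/r}\,\log^{3/4}(e+r/L)\big)\Big)^2,\qquad L=\log(en/r).
\]
The lower bound applies to every FDR-controlling procedure. In regular two-groups models, which may be arbitrarily sparse, our procedure matches the oracle as soon as the oracle makes many more than $\log n$ discoveries. If the oracle's power does not vanish, $\log n$ can be replaced by $\log\log n$. No procedure improves on either order.
\end{abstract}

\section{Introduction}

Suppose that p-values $p_1,\ldots,p_n$ are available for null hypotheses $H_1,\ldots,H_n$, listed with the most promising first. A procedure that makes $R$ rejections, $V$ of them erroneous, has false discovery proportion and false discovery rate \citep{BH95}
\[
\fdp=\frac{V}{R\vee1},\qquad \fdr=\E\,\fdp .
\]
The goal of ordered testing is to turn the ordering into additional discoveries while keeping the FDR below a fixed level $q\in(0,1)$.

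Building on Selective SeqStep \citep{BC15}, \citet{LF16} proposed Adaptive SeqStep (AS). They proved that it controls the FDR for fixed thresholds $s$ and $\lambda$, and they computed its limiting power, which is zero when $s$ is too large. They asked whether $s$ can be chosen from the data and whether it can vary along the list.

The closest later work falls into three groups. The first hides part of the data from the tuning step. AdaPT \citep{LF18} learns its thresholds from masked p-values and assumes mirror-conservative nulls, and \citet{IH21} learn weights across folds. SABHA \citep{LB19} learns weights from the large p-values only, and its FDR bound exceeds $q$ by a multiple of a Rademacher complexity. The second group uses all of the data and controls the FDR asymptotically. It includes \citet{D19}, who maximizes the number of rejections over group weights, and \citet{CCZ22}, who fit an ordered two-groups model. The third group keeps the thresholds fixed and strengthens the conclusion, through FDP bounds that are simultaneous over the stopping index \citep{KR20,MBR24} or through additional rejections \citep{R26}.

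We ask what must be paid in order to compete, on every data set, with the best thresholds chosen in hindsight. Maximizing the number of rejections follows \citet{D19}, and charging for the richness of a class follows \citet{LB19}. Our contribution is a charge that gives FDR at most $q$ and is optimal from a single rejection to a constant fraction of $n$.

Section~\ref{sec:ts} defines our procedure, Tuned SeqStep (TS), and states its validity, its optimality and the size of the correction. Section~\ref{sec:power} computes its power in possibly sparse models. Section~\ref{sec:comp} compares it with AS and with arbitrary procedures. Section~\ref{sec:param} treats the remaining design choices, and Section~\ref{sec:conc} concludes. Proofs are in the appendices.

\section{Ordered Testing and Tuned SeqStep}\label{sec:ts}

Write $R(s,k)=\sum_{i\le k}I(p_i\le s)$ and $A(\lambda,k)=\sum_{i\le k}I(p_i>\lambda)$. AS rejects $\{i\le k:p_i\le s\}$ for the largest $k$ such that
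\begin{equation}\label{eq:as}
\frac{s}{1-\lambda}\cdot\frac{1+A(\lambda,k)}{R(s,k)\vee1}\le q .
\end{equation}
Selective SeqStep is the case $\lambda=s$. The Storey-BH procedure \citep{STS04} fixes $k=n$ and optimizes $s$ instead. Optimizing both $s$ and $k$ is not valid. Under the global null, with probability tending to one some $i$ has $ip_i\le q(1-\lambda)/2$. Then $(s,k)=(p_i,i)$ satisfies \eqref{eq:as}, so the FDR tends to one.

\subsection{The Procedure}

For $1\le m\le\infty$, let $\cT_m$ be the set of sequences $\bs=(s_i)$ with $1\ge s_1\ge s_2\ge\cdots\ge0$ that take at most $m$ distinct positive values. We say that $\bs$ \emph{captures} $p_i$ if $p_i\le s_i$, and we put
\[
R(\bs)=\sum_i I(p_i\le s_i),\qquad
\Vhat(\bs,\lambda)=\frac{s_1+\sum_i s_iI(p_i>\lambda)}{1-\lambda}.
\]
The class $\cT_1$ consists of the sequences $s_i=sI(i\le k)$, and for these $\Vhat$ is the estimate of $V$ used in \eqref{eq:as}.

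For each $r\in\{1,\ldots,n\}$, fix $m_r\in\{1,\ldots,\infty\}$ and a non-empty compact set $\Lambda_r\subset[0,1)$. The smallest estimated cost of $r$ rejections is
\[
T_r=\min\big\{\Vhat(\bs,\lambda):\ \bs\in\cT_{m_r},\ \lambda\in\Lambda_r,\ R(\bs)\ge r\big\}.
\]
Uncorrected tuning compares $T_r$ with $qr$. We compare it with a quantile under a Dirac-uniform configuration, a standard extremal case in FDR theory \citep{FDR09}. For $1\le w\le r$, let $P_{r,w}$ be the law under which the first $r-w$ p-values are non-null and equal to zero, and the others are null and i.i.d.\ uniform. Define
\begin{gather*}
w_r=1+\lfloor q(r-\sqrt r)\rfloor,\qquad \delta_r=q\big(r^{-1/2}-(r+1)^{-1/2}\big),\\
c_r=\sup\{c:\ P_{r,w_r}(T_r\le c)\le\delta_r\}.
\end{gather*}
\emph{Tuned SeqStep} computes
\[
\hat r=\max\{r:\ T_r<c_r\},\qquad \max\emptyset=0,
\]
and rejects the first $\hat r$ hypotheses captured by a sequence attaining $T_{\hat r}$.

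\begin{theorem}\label{thm:fdr}
Assume that the null p-values are independent of each other and of the non-null p-values, and that each satisfies $P(p_i\le t)\le t$ for all $t\in[0,1]$. Then TS has $\fdr\le q$. Moreover, $P(\fdp>q,\ \hat r\ge r)\le q/\sqrt r$ for every $r\ge1$.
\end{theorem}

The proof is in Appendix A. Unlike Theorem 1 of \citet{LF16}, it does not need identically distributed nulls.

\subsection{Optimality of the Critical Values}

A fixed sequence of mass $\sum_is_i=a$ captures $a$ uniform p-values on average, but a sequence chosen in hindsight captures more. For i.i.d.\ uniform $U_1,\ldots,U_N$, let
\[
Y_N^m(a)=\max\Big\{\sum_{i\le N}I(U_i\le s_i):\ \bs\in\cT_m,\ \sum_{i\le N}s_i\le a\Big\},
\qquad G_N^m(a)=\E\,Y_N^m(a).
\]
If $r$ rejections have FDP near $q$, there are at most about $n_r=n-r+\lceil qr\rceil$ nulls. This suggests that the correct estimate of $V$ after tuning is $G_r(\Vhat)$, where $G_r=G_{n_r}^{m_r}$. The next theorem confirms this in both directions.

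\begin{theorem}\label{thm:opt}
Fix $\gamma\in(0,1]$ and suppose that $\Lambda_r\subset[0,1-\gamma_r]$ with $\gamma r^{-1/4}\le\gamma_r\le1$. Put $\eps_r=\gamma_r^{-1}\sqrt{\log(er)/r}$. There is a constant $C=C(q,\gamma)$ such that, for all $1\le r\le n$:
\begin{enumerate}
\item[(a)] The critical value of TS satisfies $G_r(c_r)\ge qr/(1+C\eps_r)$.
\item[(b)] If $G_r(c)\ge qr(1+C\eps_r)$, then every procedure, possibly randomized, that makes at least $r$ rejections whenever $T_r\le c$ has $\fdr>q$ under some $P_{r,w}$.
\end{enumerate}
\end{theorem}

Part (b) concerns a single $r$ and does not restrict which hypotheses are rejected. Hence no procedure can do appreciably better at one value of $r$, even by giving up all the others. The proof is in Appendix B.

\subsection{Size of the Correction}

It remains to evaluate $G$. In the next theorem, $\lesssim$ and $\gtrsim$ hide absolute constants.

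\begin{theorem}\label{thm:G}
Let $0<a\le N$ and $L=\log(eN/(a\vee1))$.
\begin{enumerate}
\item[(a)] We have
\[
G_N^\infty(a)-a\ \lesssim\ \min\big\{aL,\ \sqrt{aL}\,\log^{3/4}(e+a/L)\big\}.
\]
The reverse inequality $\gtrsim$ holds if $a\le N/3$ and $N$ exceeds an absolute constant.
\item[(b)] If $m<\infty$ and $a\ge2$, then $G_N^m(a)-a\lesssim\sqrt{ax}+x$, where $x=m\log(a\log(eN))$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:price}
Let $m_r=\infty$ and $\Lambda_r\subset[0,1-\gamma]$ for all $r$, and put
\[
\zeta_r=\sqrt{L/r}\,\log^{3/4}(e+r/L),\qquad L=\log(en/r).
\]
There are positive constants $K_0,K_1,K_2$, depending only on $q$ and $\gamma$, such that:
\begin{enumerate}
\item[(a)] $c_r\ge qr/(1+K_1\zeta_r)^2$ for all $1\le r\le n$.
\item[(b)] If $n\ge K_0$ and $1\le r\le n/4$, then no procedure with $\fdr\le q$ under the assumptions of Theorem~\ref{thm:fdr} makes at least $r$ rejections whenever $T_r\le qr/(1+K_2\zeta_r)^2$.
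\end{enumerate}
Moreover, with $\gamma_r=\gamma$ we have $\max_{r\le n}\eps_r/\zeta_r\to0$ as $n\to\infty$.
\end{corollary}

Thus tuning costs a factor of order $(\log n)/r$ when $r\le\log n$. It costs a factor $1+\Theta(n^{-1/2}\log^{3/4}n)$ when $r\le n/4$ is proportional to $n$. The last assertion says that the gap between the two parts of Theorem~\ref{thm:opt} is of smaller order than the correction itself. The exponent $3/4$ comes from the up-right matching theorem \citep{S86,RT88,LS89}, which we apply on each of about $L$ dyadic blocks of the list. The proofs are in Appendix C.

\section{Asymptotic Power Calculation}\label{sec:power}

\subsection{Sparse Varying Coefficient Two-groups Models}

We use the varying coefficient two-groups (VCT) model of \citet{LF16} with a monotone prior, and we let all of its parameters depend on $n$. Independently for each $i$, the hypothesis $H_i$ is non-null with probability $\pi_i$, where $\pi_1\ge\cdots\ge\pi_n$. Null p-values are uniform, and non-null p-values have a distribution function $F_1$ with non-increasing density $f_1$. The benchmark is the oracle of \citet{SC07},
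\[
\tau_n(q)=\sup\{\E(R-V):\ \E V\le q\,\E R\},
\]
where the supremum is over all procedures, including those that know $(\pi_i)$ and $F_1$. We abbreviate $\tau_n=\tau_n(q)$.

\begin{definition}
A sequence of models is \emph{regular} if
\begin{enumerate}
\item[(R1)] $\lim_{q'\uparrow q}\liminf_n\tau_n(q')/\tau_n=1$;
\item[(R2)] $\pi_1(1-F_1(\lambda_n))/(1-\lambda_n)\to0$ for every sequence $\lambda_n\to1$ in $[0,1)$.
\end{enumerate}
A procedure is \emph{efficient} along the sequence if $P(R-V\ge(1-\delta)\tau_n)\to1$ for every $\delta>0$.
\end{definition}

Condition (R1) excludes a jump of the oracle at level $q$. Condition (R2) says that non-null p-values near one are negligible. It holds whenever $\pi_1\to0$, and also for a fixed $F_1$ with $f_1(1-)=0$, as in one-sided normal testing.

\subsection{Asymptotic Power for TS}

\begin{theorem}\label{thm:power}
Run TS with $\Lambda_r=[0,1-r^{-1/4}/2]$ along a regular sequence of models.
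\begin{enumerate}
\item[(a)] With $m_r=\infty$, TS is efficient if $\tau_n/\log n\to\infty$.
\item[(b)] With $m_r=\lceil(r/\log\log n)^{1/2}\rceil$, TS is efficient if $\tau_n/\log\log n\to\infty$ and the oracle power $\tau_n/\sum_i\pi_i$ is bounded away from zero.
\end{enumerate}
\end{theorem}

The proof is in Appendix D. No smoothness of $(\pi_i)$ or $f_1$ is assumed, and neither is estimated.

\section{Power Comparisons}\label{sec:comp}

First, TS competes with AS on every data set. Suppose that AS, Selective SeqStep or Storey-BH makes $r\ge1$ rejections at a level $q'$, with parameters chosen in hindsight and $\lambda\in\Lambda_r$. Then $T_r\le q'r$, so TS makes at least $r$ rejections if $q'<c_r/r$. In the setting of Corollary~\ref{cor:price}, it suffices that $q'<q/(1+K_1\zeta_r)^2$.

Second, consider a fixed model as in Theorem 2 of \citet{LF16}, with $\pi_i=\pi(i/n)$ and $f_1$ strictly decreasing. Assume also that $\pi$ is non-increasing and $f_1(1-)=0$. If $\tau_n\gtrsim n$, the model is regular (see Appendix D), so TS attains the oracle power. The limiting rejection region of AS, when non-empty, is feasible for the oracle. Hence the asymptotic power of TS is at least that of AS for all $(s,\lambda)$ simultaneously.

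Finally, neither logarithmic order in Theorem~\ref{thm:power} can be reduced.

\begin{theorem}\label{thm:lower}
Consider any sequence of procedures with $\fdr\le q$ under the assumptions of Theorem~\ref{thm:fdr}.
\begin{enumerate}
\item[(a)] For every $K<\infty$, there is a regular sequence of models, with $\tau_n\ge K\log n$ for large $n$, along which the procedures are not efficient.
\item[(b)] There is a regular sequence of models with $\tau_n=\sum_i\pi_i\asymp\log\log n$ along which $P(R>0)\le q+o(1)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix E. Part (a) holds even when $F_1$ is fixed and known.

\section{Selection of Parameters}\label{sec:param}

The choice of $m_r$ and $\Lambda_r$ does not affect validity. Theorem~\ref{thm:power}(a) provides a default, and part (b) suggests using fewer steps when very few discoveries are expected.

For an interval $\Lambda_r$, the statistic $T_r$ can be computed in polynomial time. It suffices to take $s_i\in\{0,p_1,\ldots,p_n\}$, and to take $\lambda$ equal to a p-value or to the left endpoint of $\Lambda_r$. For each $\lambda$, a dynamic program over $i$ tracks the current threshold, the number of captured p-values and the number of steps. The quantiles $c_r$ involve no unknown parameters and can be tabulated in advance.

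\section{Conclusions and Future Directions}\label{sec:conc}

The thresholds of Adaptive SeqStep can be optimized on the p-values being tested, provided that $\Vhat$ is read on the scale of $G_r$. For monotone threshold sequences, we have found the exact order of this correction and the exact order of the number of discoveries needed to match the oracle.

Some questions remain. For a bounded number of steps and large $r$, the error $\eps_r$ in Theorem~\ref{thm:opt} is no longer negligible against the correction, so we have not determined the exact order of the price there. We have not optimized the dependence on $q$ and $\gamma$, and we report no numerical experiments; at moderate $n$, AS with a well-chosen fixed $s$ may reject more than TS. Without a monotone prior and regularity, our comparison with AS concerns the number of rejections rather than the number of true rejections.

\section*{Appendix A: Proof of Theorem \ref{thm:fdr}}

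Let $U_1,U_2,\ldots$ be i.i.d.\ uniform. For $1\le w\le r$ put $N=n-r+w$. Let $E_{r,w}(c)$ be the event that some $\bs\in\cT_{m_r}$ captures at least $w$ of $U_1,\ldots,U_N$ and has $\Vhat(\bs,\lambda)\le c$ for some $\lambda\in\Lambda_r$, where $\Vhat$ is computed from these $N$ variables. Leading zeros are captured at no cost by repeating the first threshold, so
\[
P(E_{r,w}(c))=P_{r,w}(T_r\le c).
\]
Let $E_r=\bigcup_{c<c_r}E_{r,w_r}(c)$. This event is decreasing in each $U_j$, and $P(E_r)\le\delta_r$.

Condition on the non-null p-values. Represent the $j$th null p-value in the list as $Q_j(U_j)$, where $Q_j$ is its quantile function. Then $Q_j$ is non-decreasing and $Q_j(u)\ge u$. We claim that
\begin{equation}\label{eq:incl}
\{\hat r=r,\ V\ge w_r\}\subset E_r .
\end{equation}
Restrict the selected sequence to the first $N=n-r+w_r$ nulls, padding it with zeros if there are fewer. The restriction captures at least $w_r$ nulls. This is clear if there are at most $N$ nulls, and otherwise it holds because at most $n-r$ p-values are uncaptured. Deleting coordinates and lowering $Q_j(U_j)$ to $U_j$ cannot increase $\Vhat$, and lowering preserves capture. This proves \eqref{eq:incl}.

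Since $(w_r-1)/r\le q(1-r^{-1/2})$, it follows that
\[
\fdp\le q\big(1-(\hat r\vee1)^{-1/2}\big)+\sum_{r=1}^nI(E_r)\,I(\hat r\le r).
\]
Each $T_j$ is non-decreasing in every p-value, so $\{\hat r\le r\}$ is an increasing event in the $U$'s. By the inequality of \citet{H60}, an increasing and a decreasing event of independent variables are non-positively correlated. Therefore
\[
\sum_rP(E_r,\ \hat r\le r)\le\sum_r\delta_rP(\hat r\le r)
=\E\sum_{r=\hat r\vee1}^n\delta_r\le q\,\E(\hat r\vee1)^{-1/2},
\]
and $\fdr\le q$. Finally, \eqref{eq:incl} gives $P(\fdp>q,\ \hat r\ge r)\le\sum_{j\ge r}\delta_j\le q/\sqrt r$.\qed

\section*{Appendix B: Proof of Theorem \ref{thm:opt}}

We use two standard inequalities. For i.i.d.\ uniform p-values, the DKW inequality \citep{M90} states that
\begin{equation}\label{eq:dkw}
P\Big(\sup_\lambda|A(\lambda,k)-(1-\lambda)k|>t\Big)\le2e^{-2t^2/k}.
\end{equation}
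Next, let $Z\ge0$ be a function of independent variables. Suppose that there are functions $Z_i$, not depending on the $i$th variable, with $0\le Z-Z_i\le1$ and $\sum_i(Z-Z_i)\le Z$. \citet{BLM00} prove that
\begin{equation}\label{eq:sb}
P(Z\ge\E Z+t)\le e^{-t^2/(2\E Z+2t/3)},\qquad P(Z\le\E Z-t)\le e^{-t^2/(2\E Z)}.
\end{equation}
This applies to $Z=\max_\bs\{\sum_iI(U_i\le s_i)+g(\bs)\}$ for any deterministic class of sequences and deterministic $g\ge0$: obtain $Z_i$ by omitting the $i$th indicator. In particular, it applies to $Y_N^m(a)$.

\begin{lemma}\label{lem:scale}
$G_N^m(a)$ is non-decreasing in $N$ and $a$, and $G_N^m(ta)\ge tG_N^m(a)$ for $0<t\le1$. It is continuous in $a$, with $G_N^m(0)=0$ and $G_N^m(N)=N$.
\end{lemma}
\begin{proof}
Monotonicity is clear. Independently for each $i$, let $U_i'=tU_i$ with probability $t$, and otherwise let $U_i'$ be uniform on $(t,1]$. The $U_i'$ are i.i.d.\ uniform. If $\bs$ is optimal for $(U_i)$ and captures $U_i$, then $t\bs$ captures $U_i'$ with conditional probability $t$. This proves the inequality, and continuity on $(0,\infty)$ follows. Continuity at zero holds because every feasible sequence has $s_i\le a/i$.
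\end{proof}

\begin{lemma}\label{lem:cost}
Suppose that $\eps=\eps_r\le1/2$, and put $b=\lceil4r\eps\rceil\le5r\eps$. For any number of i.i.d.\ uniform p-values, with probability at least $1-r^{-3}$,
\[
(1-\eps)\sum_{i>b}s_i\ \le\ \Vhat(\bs,\lambda)\ \le\ (1+\eps)\Big(bs_1+\sum_is_i\Big)
\quad\text{for all }\bs\in\cT_\infty,\ \lambda\le1-\gamma_r .
\]
\end{lemma}
\begin{proof}
Let $\ell=\log(er)$, and note that $r\eps\ge1/\gamma_r\ge1$. Apply \eqref{eq:dkw} with $t=\gamma_r\eps(k+r)$ for every $k$. The total failure probability is at most $\sum_{k\ge1}2e^{-2\ell k/r-4\ell}\le r^{-3}$. Outside this event, $\hat N_k=(1+A(\lambda,k))/(1-\lambda)$ satisfies $|\hat N_k-k|\le\eps k+2r\eps$. Hence
\[
(1-\eps)(k-b)_+\le\hat N_k\le(1+\eps)(k+b).
\]
Now use $\Vhat(\bs,\lambda)=\sum_k(s_k-s_{k+1})\hat N_k$, where $\bs$ is extended by zero.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:opt}}]
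Choose $r_0=r_0(q,\gamma)$ so that $\eps_r\le\min(q,1-q)/22$ for all $r\ge r_0$, and take $C\ge\max(22/q,4r_0^3)$. Write $\eps=\eps_r$ and $m=m_r$. We use $r^2\eps^2\ge r\log(er)$ throughout.

\emph{(a)} By Lemma~\ref{lem:scale}, there is a $c$ with $G_r(c)=qr/(1+C\eps)$. It suffices to show that $P(E_{r,w_r}(c))\le\delta_r$. Note that $N=n-r+w_r\le n_r$, that $w_r\ge(q-\eps)r$, and that $\delta_r\ge q/(2(r+1)^{3/2})$.

Let $r\ge r_0$, and let $Y$ be $Y^m_{N-b}(c/(1-\eps))$ computed from $U_{b+1},\ldots,U_N$. On the event of Lemma~\ref{lem:cost}, $E_{r,w_r}(c)$ implies $Y\ge w_r-b\ge(q-6\eps)r$. By Lemma~\ref{lem:scale},
\[
\E Y\le\frac{qr}{(1-\eps)(1+22\eps/q)}\le(q-10\eps)r .
\]
By \eqref{eq:sb} with $t=4r\eps$, we get $P(Y\ge(q-6\eps)r)\le r^{-3}$. Thus $P(E_{r,w_r}(c))\le2r^{-3}\le\delta_r$, where the last step uses $\sqrt r\ge22/q$.

Let $r<r_0$. Then $G_r(c)\le q\gamma_rr^{3/2}/C\le1/2$, and in particular $c<1$. With $\sigma_N=\sum_{i\le N}1/i$,
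\[
G_r(c)\ge P(iU_i\le c\text{ for some }i\le N)\ge1-e^{-c\sigma_N},
\]
so $c\sigma_N\le2G_r(c)$. On $E_{r,w_r}(c)$ some $U_i$ is captured, and then $U_i(1+A(1-\gamma_r,i-1))\le c$. The two factors are independent, and the binomial variable satisfies $\E[1/(1+A(1-\gamma_r,i-1))]\le1/(i\gamma_r)$. Hence
\[
P(E_{r,w_r}(c))\le c\sigma_N/\gamma_r\le2qr^{3/2}/C\le\delta_r .
\]

\emph{(b)} Under $P_{r,w}$, any set of at least $r$ rejections has $\fdp\ge w/r$. Hence
\[
\fdr\ge(w/r)\,P(E_{r,w}(c)).
\]
Let $r\ge r_0$ and $w=\lceil(q+\eps)r\rceil\le r$, so that $N=n-r+w\ge n_r$. Place $b$ further uniform variables in front of $U_1,\ldots,U_N$, and let $Y$ be $Y^m_{N+b}(c/(1+\eps))$ for the longer list. The restriction $\bs$ of an optimal sequence to the original variables captures at least $Y-b$ of them. By monotonicity of the sequence, it satisfies $bs_1+\sum_is_i\le c/(1+\eps)$. Since $w+b\le(q+7\eps)r$, the event $E_{r,w}(c)$ occurs if $Y\ge(q+7\eps)r$ and the event of Lemma~\ref{lem:cost} holds. Now
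\[
\E Y\ge qr(1+C\eps)/(1+\eps)\ge(q+11\eps)r,
\]
so \eqref{eq:sb} gives $P(Y<(q+7\eps)r)\le e^{-8r\eps^2}\le r^{-3}$. Therefore $\fdr\ge(q+\eps)(1-2r^{-3})>q$.

Let $r<r_0$ and $w=r$. We always have $\Vhat\le2\sum_is_i/\gamma_r$, so $E_{r,r}(c)$ occurs if $Y_n^m(\gamma_rc/2)\ge r$. This variable has mean at least $\gamma_rG_r(c)/2\ge qC/2$. By \eqref{eq:sb}, it is at least $r_0$ with probability greater than $q$ once $C$ is large enough.
\end{proof}

\section*{Appendix C: Proof of Theorem \ref{thm:G} and Corollary \ref{cor:price}}

Let $\psi(x)=\sqrt x\,\log^{3/4}(e+x)$. This function is increasing, and $\psi(x)/x$ is decreasing. For $M$ i.i.d.\ uniform points in the unit square, let $\Delta_M$ be the supremum, over regions below the graph of a non-increasing function, of the number of points in the region minus $M$ times its area. The up-right matching theorem \citep{S86,RT88,LS89} gives
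\begin{equation}\label{eq:match}
\E\Delta_M\asymp\psi(M)\qquad(M\to\infty).
\end{equation}
It is usually stated for two independent samples of size $M$: with high probability, a maximum up-right matching leaves of order $\psi(M)$ points unmatched. By Hall's theorem, the number unmatched in either sample is the largest difference between the two counts over the regions above. Its variance is $O(M)$ by bounded differences, so its mean also has order $\psi(M)$. By Jensen's inequality and the central symmetry of the square, that mean lies between $\E\Delta_M$ and $2\E\Delta_M$. This gives \eqref{eq:match}.

\begin{lemma}\label{lem:box}
For $1\le x\le k$, let $D(k,x)$ be the maximum of $\sum_{i\le k}(I(U_i\le s_i)-s_i)$ over non-increasing sequences with values in $[0,x/k]$. Then $\E D(k,x)\lesssim\psi(x)$. If $x$ exceeds an absolute constant, then $\E D(k,x)\gtrsim\psi(x)$.
\end{lemma}
\begin{proof}
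Put $h=x/k$. Let $(X_i,U_i)$ be $k$ i.i.d.\ uniform points in $[0,k]\times[0,1]$, sorted by first coordinate. The admissible sequences are those of the form $s_i=g(X_i)$ with $g:[0,k]\to[0,h]$ non-increasing. Integrating over the level sets of $g$,
\[
\Big|\sum_ig(X_i)-\int g\Big|\le h\sup_t\big|\#\{i:X_i\le t\}-t\big|.
\]
By \eqref{eq:dkw}, the right side has mean $O(h\sqrt k)=O(\sqrt x)$. The number $M$ of points in $[0,k]\times[0,h]$ is binomial with mean $x$, and given $M$ these points are i.i.d.\ uniform in that box. Replacing $\int g$ by $(M/x)\int g$ costs at most $|M-x|$. Hence $\E D(k,x)=\E\Delta_M+O(\sqrt x)$. The upper bound follows from \eqref{eq:match} and $\psi(M)\le\psi(x)(1+M/x)$. The lower bound follows from $P(M\ge x/2)\ge1-4/x$ and $\sqrt x=o(\psi(x))$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:G}}]
Write $G=G_N^\infty$ and $k_0=\lceil a\rceil$. Define blocks of integers $B_0=[1,k_0]$ and $B_j=(2^{j-1}k_0,2^jk_0]$ for $j\ge1$.

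\emph{Upper bound in (a).} Cover $[1,N]$ by $B_0,\ldots,B_J$ with $J+1\lesssim L$, adding variables to complete the last block. For a sequence of mass at most $a$, put $x_j=|B_j|\max_{i\in B_j}s_i$. Then $x_0\le2a$, and $x_j\le2\sum_{i\in B_{j-1}}s_i$ for $j\ge1$. Thus $\sum_jx_j\le4a$.

Suppose that $a\ge L$. Round each $x_j$ up to a positive multiple $x_j'$ of $a/L$. Then $\sum_jx_j'\lesssim a$, and there are $e^{O(L)}$ possible vectors $(x_j')$. For each of them let
\[
Z=\sum_jD(|B_j|,\,x_j'\wedge|B_j|),
\]
with the $j$th term computed on $B_j$. The largest $Z$ bounds $Y_N^\infty(a)-a$. By Lemma~\ref{lem:box}, $\E Z\lesssim\sum_j\psi(x_j')\lesssim L\psi(a/L)$. Inequality \eqref{eq:sb} applies to $Z+\sum_jx_j'$, whose mean is $O(a)$. A union bound gives
\[
G(a)-a\lesssim L\psi(a/L)+\sqrt{aL}+L\lesssim\sqrt{aL}\,\log^{3/4}(e+a/L).
\]

Suppose that $1/L\le a\le L$. Put $\theta=2e\sqrt{L/a}$ and $M_j(x)=\#\{i\in B_j:U_i\le x/|B_j|\}$. Since $P(M_j(x)\ge w)\le x^w/w!$,
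\[
\E\sup_{x\ge0}\big(M_j(x)-\theta x\big)\le\sum_{w\ge1}wP\big(M_j(w/\theta)\ge w\big)\le\sum_{w\ge1}w(e/\theta)^w\lesssim1/\theta .
\]
A sequence captures at most $\sum_jM_j(x_j)$ variables, so $G(a)\lesssim\theta a+L/\theta\lesssim\sqrt{aL}$. Finally, if $a\le1/L$, then $s_i\le a/i$ gives $G(a)\le aL$.

\emph{Lower bound in (a).} Let $K$ be a large absolute constant, and suppose first that $a\ge KL$. Put $J=\lfloor\log_2(N/k_0)\rfloor$, so that $J\ge1$ and $J\asymp L$. Put $x=a/(2J+2)$ and $h_j=x/|B_j|$. On each $B_j$ with $1\le j\le J$, choose the non-increasing sequence with values in $[h_j,2h_j]$ that maximizes $\sum_{i\in B_j}(I(U_i\le s_i)-s_i)$. The part below height $h_j$ has mean zero, so this maximum has mean $\E D(|B_j|,x)\gtrsim\psi(x)$.

These pieces form a non-increasing sequence, because $2h_{j+1}=h_j$, and their total mass is at most $a-2x$. Set $s_i=0$ after $B_J$. On $B_0$ use the constant that makes the total mass equal to $a$; it lies in $[2h_1,1]$. By \eqref{eq:dkw}, the expected contribution of $B_0$ is at least $-O(\sqrt a)$. For $K$ large, this is dominated by $J\psi(x)$, and so
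\[
G(a)-a\gtrsim J\psi(x)\asymp L\psi(a/L).
\]

Suppose now that $a<KL$. Then $a<a_1=K\log(eN)$ and, for large $N$, $L\asymp\sigma_N=\sum_{i\le N}1/i$. By Lemma~\ref{lem:scale} and the previous case, $G(a)/a\ge G(a_1)/a_1\ge1+c$ for an absolute constant $c>0$. It therefore suffices to prove that
\[
G(a)\gtrsim\min(a\sigma_N,\sqrt{a\sigma_N}).
\]
This is clear if $a\ge\sigma_N$. Otherwise let $u=\min(a,\sqrt{a/\sigma_N})\le1$ and $S=\#\{i\le N:iU_i\le u\}$. Then $S$ is a sum of independent Bernoulli variables with mean $u\sigma_N=\min(a\sigma_N,\sqrt{a\sigma_N})$. Each variable counted by $S$ is captured by an element of $\cT_1$ of mass at most $u$. Taking pointwise maxima gives $Y_N^\infty(a)\ge\min(S,\lfloor a/u\rfloor)$. Since $\lfloor a/u\rfloor\ge\max(1,\E S/2)$, the Paley--Zygmund inequality gives $G(a)\gtrsim\E S$.

\emph{(b)} Write $s_i=\sum_{l\le m}d_lI(i\le k_l)$, with $d_l\ge0$ and $\sum_ld_lk_l\le a$. Round each $k_l$ up to an element $k_l'$ of $\{\lfloor(1+1/a)^j\rfloor\wedge N:j\ge0\}$, and then round $d_l$ up to a multiple of $1/k_l'$. The new sequence dominates $\bs$ and has mass at most $a+1+m$. There are $(O(a^2\log(eN)))^m=e^{O(x)}$ such sequences. Apply \eqref{eq:sb} to the number of variables captured by each of them, and take a union bound.
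\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:price}}]
Constants may now depend on $q$ and $\gamma$. Write $\eps=\eps_r$ and $\zeta=\zeta_r$, and note that $\zeta^2\lesssim L$. Since $\log(er)\le\log(eL)+\log(e+r/L)$,
\[
\frac{\gamma^2\eps^2}{\zeta^2}\le\frac{\log(e^2L)}{L\log^{1/2}(e+r/L)} .
\]
The right side is bounded. It tends to zero uniformly in $r$, because $\max(L,r/L)\to\infty$ uniformly. This proves the last assertion and shows that $\eps\lesssim\min(1,\zeta)$.

Let $a=qr/(1+K_1\zeta)^2$ with $K_1\ge3$. Then $L\le\log(en/(a\vee1))\lesssim L\log K_1$, so Theorem~\ref{thm:G} gives
\[
G_r(a)/a-1\le G_n^\infty(a)/a-1\lesssim\sqrt{\log K_1}\,\zeta(1+K_1\zeta).
\]
For large $K_1$ this implies $(1+C\eps)G_r(a)/a<(1+K_1\zeta)^2$. Hence $a\le c_r$ by Theorem~\ref{thm:opt}(a).

Let $a=qr/(1+K_2\zeta)^2$ with $K_2\le1$ and $r\le n/4\le n_r/3$. Lemma~\ref{lem:scale} and Theorem~\ref{thm:G} give $G_r(a)/a-1\ge G_r(r)/r-1\gtrsim\zeta$. If $\zeta\ge1$, then $\zeta^2\asymp L/r$, and Theorem~\ref{thm:G} also gives $G_r(a)/a-1\gtrsim\min(L,\sqrt{L/a})\gtrsim K_2\zeta^2$. In all cases,
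\[
G_r(a)/a-1\gtrsim\zeta(1+K_2\zeta).
\]
For small $K_2$ and large $n$ this implies $G_r(a)/a\ge(1+C\eps)(1+K_2\zeta)^2$, and Theorem~\ref{thm:opt}(b) applies.
\end{proof}

\section*{Appendix D: Proof of Theorem \ref{thm:power}}

Put $\mu(\bs)=\sum_i(1-\pi_i)s_i$ and $\tau(\bs)=\sum_i\pi_iF_1(s_i)$. Call $\bs$ \emph{$q$-feasible} if $(1-q)\mu(\bs)\le q\tau(\bs)$. The following lemma is a standard consequence of the Neyman--Pearson lemma; compare \citet{CCZ22}.

\begin{lemma}\label{lem:oracle}
$\tau_n(q)$ is the maximum of $\tau(\bs)$ over $q$-feasible $\bs\in\cT_\infty$.
\end{lemma}
\begin{proof}
Suppose that a procedure rejects a null $H_i$ with probability $s_i$. By independence and the Neyman--Pearson lemma, it rejects a non-null $H_i$ with probability at most $F_1(s_i)$. So $\tau_n(q)$ is the maximum over feasible $\bs\in[0,1]^n$. Among the maximizers with $s_i=1$ whenever $\pi_i=1$, take one that minimizes $\sum_i(1-\pi_i)s_i^2$.

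If $s_i<s_{i+1}$, replace both by their average with weights $1-\pi_i$ and $1-\pi_{i+1}$. This preserves $\mu$. It does not decrease $\tau$, because $F_1$ is concave and the odds $\pi_i/(1-\pi_i)$ are non-increasing. It strictly decreases the sum of squares, which is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:power}}]
Fix $\delta\in(0,1)$. By (R1) and Lemma~\ref{lem:oracle}, for every $q'<q$ close enough to $q$ and all large $n$, there is a $q'$-feasible $\bs\in\cT_\infty$ with $\tau(\bs)\ge(1-\delta)\tau_n$.

In case (b) we may take $\bs\in\cT_m$ with $m$ independent of $n$. To see this, start from a slightly smaller level and from $\delta/2$. Round the thresholds down to points $0=y_0<\cdots<y_m$ with $F_1(y_l)=l/m$. This does not increase $\mu$, and it reduces $\tau$ by at most $\sum_i\pi_i/m=O(\tau_n/m)$.

In both cases, replace $s_i$ by $(1-t)s_i+t$, for the largest $t\le1$ that preserves $q'$-feasibility. This adds at most one step and does not decrease $\tau$. Put $\rho=\mu(\bs)+\tau(\bs)=\E R(\bs)$. Then either $\mu(\bs)=q'\rho$ or $\bs\equiv1$. Let $r=n$ if $\bs\equiv1$, and let $r=\lceil\rho-\rho^{2/3}\rceil$ otherwise. Thus $r\sim\rho\gtrsim\tau_n$, and $P(R(\bs)\ge r)\to1$ by Chebyshev's inequality.

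Take $\gamma_r=r^{-1/4}/2$ and $\lambda=1-\gamma_r$. Since $\sum_is_i\le\rho$, condition (R2) gives
\[
\E\Vhat(\bs,\lambda)\le\frac1{\gamma_r}+\mu(\bs)+\pi_1\frac{1-F_1(\lambda)}{1-\lambda}\,\rho\le(q'+o(1))r .
\]
The variance of $\Vhat(\bs,\lambda)$ is at most $\rho/\gamma_r^2=o(r^2)$. As $\bs\in\cT_{m_r}$ for large $n$, we get $T_r\le(q'+o_P(1))r$.

Fix $q''\in(q',q)$. Theorem~\ref{thm:G} gives $G_r(q''r)\le(q''+o(1))r$. In case (a) this is because $r/\log n\to\infty$, and in case (b) because $m_r(\log r+\log\log n)/r\to0$. Since $\eps_r\to0$, Theorem~\ref{thm:opt}(a) gives $c_r\ge q''r$ for large $n$. Hence $P(\hat r\ge r)\to1$.

If $\bs\equiv1$, then with probability tending to one TS rejects all non-nulls. Their number is $(1+o_P(1))\sum_i\pi_i$, and $\sum_i\pi_i\ge\tau_n$. Otherwise, the second assertion of Theorem~\ref{thm:fdr} shows that, with probability tending to one,
\[
R-V\ge(1-q)r\ge(1-o(1))\,\frac{1-q}{1-q'}\,(1-\delta)\tau_n .
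\]
Let $q'\uparrow q$ and $\delta\downarrow0$.
\end{proof}

We finally verify (R1) for the fixed models of Section~\ref{sec:comp}. Let $\bs$ attain $\tau_n\gtrsim n$. Then $\sum_i\pi_iI(s_i\ge y)\gtrsim n$ for some fixed $y>0$. For $t\in(0,1)$, strict concavity shows that $F_1(tx)-tF_1(x)$ is non-negative on $[0,1]$ and bounded away from zero on $[y,1]$. Hence $\tau(t\bs)-t\tau(\bs)\gtrsim n$, while $\mu(t\bs)=t\mu(\bs)$. So $t\bs$ is feasible at a fixed level below $q$, and letting $t\uparrow1$ gives (R1).

\section*{Appendix E: Proof of Theorem \ref{thm:lower}}

Put $\beta=q/(1-q)$. We use Assouad's method for (a) and the second moment method for (b); see \citet{T09}.

\medskip
\noindent\emph{(a) The models.} Let $F_1(x)=x^{1/3}$ and $J=\lfloor\frac12\log_4n\rfloor$, and fix a large constant $M$. Given $\omega_j\in\{1,2\}$ for $J<j\le2J$, define $\pi_i/(1-\pi_i)=u_i^{2/3}$, where
\[
u_i=\begin{cases}
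M4^{-J},& i\le4^J,\\
M\omega_j4^{-j},& 4^{j-1}<i\le4^j,\ J<j\le2J,\\
0,& i>4^{2J}.
\end{cases}
\]
The $\pi_i$ are non-increasing and $\pi_1\to0$. For large $n$, the sum $W=\sum_i(1-\pi_i)u_i$ lies in $[MJ/2,2MJ]$. H\"older's inequality gives $\tau(\bs)\le W^{2/3}\mu(\bs)^{1/3}$, with equality when $s_i$ is proportional to $u_i$. Hence $\tau_n=\sqrt\beta\,W$, attained at $s_i=\beta^{3/2}u_i$. Every sequence of these models is therefore regular, and $\tau_n\ge K\log n$ if $M$ is large.

\emph{A regret bound.} Consider the gain $\Gamma=(R-V)-V/(3\beta)$. Given the p-values, the expected gain from rejecting $H_i$ is
\[
g_i=\frac{(u_i/p_i)^{2/3}-1/\beta}{3+(u_i/p_i)^{2/3}},
\]
which is positive exactly when $p_i<\beta^{3/2}u_i$. Thus $\E\sum_i(g_i)_+=2\tau_n/3$. For any procedure, $2\tau_n/3-\E\Gamma$ equals
\[
\sum_i\frac{1-\pi_i}{3}\int_0^1\Big|(u_i/x)^{2/3}-\frac1\beta\Big|\,
P\big(I(H_i\text{ rejected})\ne I(g_i>0)\mid p_i=x\big)\,dx .
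\]
Take $4^{j-1}<i\le4^j$ and $x\in\beta^{3/2}M4^{-j}[5/4,7/4]$. The correct decisions under $\omega_j=1$ and $\omega_j=2$ are opposite, and the absolute value is bounded below under both.

The density of any $p_l$ differs from one by at most $(u_l/x)^{2/3}$ at $x$. Its squared Hellinger distance from the uniform law is therefore at most
\[
\int_0^\infty\min\{(u_l/x)^{2/3},(u_l/x)^{4/3}\}\,dx=6u_l .
\]
These bounds are uniformly $o(1)$ and sum to $O(M)$ over a block. So, with the other coordinates of $\omega$ fixed, the two laws of $(p_l)_{l\ne i}$ have Hellinger affinity at least $e^{-O(M)}$. The two error probabilities then sum to at least a positive constant. Integrate over $x$, sum over $i$ and $j$, and average over $\omega$. For every procedure this yields an $\omega$ with
\begin{equation}\label{eq:regret}
\E\Gamma\le2\tau_n/3-cJ,\qquad c=c(M,q)>0 .
\end{equation}

\emph{Conclusion.} Truncate the given procedure so that it rejects nothing when $R>4\sqrt\beta MJ/(1-q)$. For each $n$, choose $\omega$ satisfying \eqref{eq:regret} for the truncated procedure. Suppose that the original procedure is efficient along these models.

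Given the p-values and any randomization, its gain $\Gamma$ has mean at most $\sum_i(g_i)_+$ and variance $O(R)$. The terms $(g_i)_+$ are independent and lie in $[0,1]$, so their sum is $2\tau_n/3+O_P(\sqrt J)$. Hence $\Gamma\le2\tau_n/3+o_P(R)$. Dividing by $R$ gives
\[
(1-\fdp)\Big(1-\frac{2\tau_n}{3(R-V)}\Big)\le\frac{\fdp}{3\beta}+o_P(1).
\]
Efficiency now yields $\fdp\ge q-o_P(1)$, and $\fdr\le q$ forces $\fdp\to q$ in probability. The display and efficiency then give $(R-V)/\tau_n\to1$ in probability. Thus $\Gamma=2\tau_n/3+o_P(J)$, and the truncation is inactive with probability tending to one. The truncated gain is $O(J)$ surely, so its mean is $2\tau_n/3+o(J)$. This contradicts \eqref{eq:regret}.

\medskip
\noindent\emph{(b)} Let $\nu=(\beta/4)\log\log n$. For each power of two $k\in[\sqrt n,n]$, take $\pi_i=(\nu/k)I(i\le k)$ and let $F_1$ be uniform on $[0,h_k]$, where $h_k=\beta\nu/(2k)$. The sequence $s_i=h_kI(i\le k)$ has $\tau(\bs)=\nu$ and $\mu(\bs)\le\beta\nu/2$. So every sequence of these models is regular, with $\tau_n=\nu=\sum_i\pi_i$.

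Let $\mathcal L_k$ be the likelihood ratio with respect to the global null. For $k\le k'$,
\[
\E_0\mathcal L_k\mathcal L_{k'}=\Big(1+\frac{\nu^2}{kk'}\big(h_k^{-1}-1\big)\Big)^k\le(\log n)^{k/(2k')}.
\]
The pairs with $k'/k\le\log n$ form a fraction $O(\log\log n/\log n)$ of all pairs, and each contributes at most $\sqrt{\log n}$. Every other pair contributes at most $1+o(1)$. The average of the $\mathcal L_k$ therefore tends to one in $L^2$, so the uniform mixture of the models tends to the global null in total variation. Under the global null, $P(R>0)=\fdr\le q$. Hence $P(R>0)\le q+o(1)$ for some $k=k(n)$.\qed

\begin{thebibliography}{99}

\bibitem[Barber and Cand\`es(2015)]{BC15}
Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.

\bibitem[Benjamini and Hochberg(1995)]{BH95}
Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 289--300.

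\bibitem[Boucheron et~al.(2000)]{BLM00}
Boucheron, S., Lugosi, G. and Massart, P. (2000). A sharp concentration inequality with applications. \emph{Random Structures Algorithms} 16, 277--292.

\bibitem[Cao et~al.(2022)]{CCZ22}
Cao, H., Chen, J. and Zhang, X. (2022). Optimal false discovery rate control for large scale multiple testing with auxiliary information. \emph{Ann. Statist.} 50, 807--857.

\bibitem[Durand(2019)]{D19}
Durand, G. (2019). Adaptive p-value weighting with power optimality. \emph{Electron. J. Stat.} 13, 3336--3385.

\bibitem[Finner et~al.(2009)]{FDR09}
Finner, H., Dickhaus, T. and Roters, M. (2009). On the false discovery rate and an asymptotically optimal rejection curve. \emph{Ann. Statist.} 37, 596--618.

\bibitem[Harris(1960)]{H60}
Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56, 13--20.

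\bibitem[Ignatiadis and Huber(2021)]{IH21}
Ignatiadis, N. and Huber, W. (2021). Covariate powered cross-weighted multiple testing. \emph{J. R. Stat. Soc. B} 83, 720--751.

\bibitem[Katsevich and Ramdas(2020)]{KR20}
Katsevich, E. and Ramdas, A. (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. \emph{Ann. Statist.} 48, 3465--3487.

\bibitem[Lei and Fithian(2016)]{LF16}
Lei, L. and Fithian, W. (2016). Power of ordered hypothesis testing. arXiv:1606.01969.

\bibitem[Lei and Fithian(2018)]{LF18}
Lei, L. and Fithian, W. (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{J. R. Stat. Soc. B} 80, 649--679.

\bibitem[Leighton and Shor(1989)]{LS89}
Leighton, T. and Shor, P. (1989). Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9, 161--187.

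\bibitem[Li and Barber(2019)]{LB19}
Li, A. and Barber, R. F. (2019). Multiple testing with the structure-adaptive Benjamini--Hochberg algorithm. \emph{J. R. Stat. Soc. B} 81, 45--74.

\bibitem[Massart(1990)]{M90}
Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1269--1283.

\bibitem[Meah et~al.(2024)]{MBR24}
Meah, I., Blanchard, G. and Roquain, E. (2024). False discovery proportion envelopes with $m$-consistency. arXiv:2306.07819.

\bibitem[Ramdas(2026)]{R26}
Ramdas, A. (2026). Anchored multiple testing: a transparent use of e-closure to improve FDR procedures. arXiv:2610.11279.

\bibitem[Rhee and Talagrand(1988)]{RT88}
Rhee, W. T. and Talagrand, M. (1988). Exact bounds for the stochastic upward matching problem. \emph{Trans. Amer. Math. Soc.} 307, 109--125.

\bibitem[Shor(1986)]{S86}
Shor, P. W. (1986). The average-case analysis of some on-line algorithms for bin packing. \emph{Combinatorica} 6, 179--200.

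\bibitem[Storey et~al.(2004)]{STS04}
Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: a unified approach. \emph{J. R. Stat. Soc. B} 66, 187--205.

\bibitem[Sun and Cai(2007)]{SC07}
Sun, W. and Cai, T. T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. \emph{J. Amer. Statist. Assoc.} 102, 901--912.

\bibitem[Tsybakov(2009)]{T09}
Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\end{thebibliography}

\end{document}
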